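\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\tH}{\widetilde{\mathbb{H}}}
\newcommand{\heis}{\mathfrak{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\af}{\mathrm{af}}
\newcommand{\ext}{\mathrm{ext}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\sx}{\mathsf{x}}
\newcommand{\sy}{\mathsf{y}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\kk}{\mathsf{k}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem*{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}[lem]{Proposition}

\begin{document}

\title[A direct proof of Orr's theorem]
{A direct proof of Orr's theorem on the nil-DAHA action for semi-infinite flag manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Orr proved that, in simply-laced type, the nil-DAHA acts on semi-infinite Schubert classes by matrices over a $q$-Heisenberg algebra, and that these matrices are $t\to0$ limits from the polynomial representation of the DAHA. We give an elementary proof. A single induction on codimension shows that the limits exist, that the geometric expansions are finite, and that the two agree. No Whittaker functions, Macdonald polynomials or path models are needed.
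\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a simply connected simple complex group of type $A$, $D$ or $E$. The equivariant $K$-group of its semi-infinite flag manifold, defined by Kato, Naito and Sagaki \cite{KNS}, carries commuting actions of the nil double affine Hecke algebra (nil-DAHA) and a $q$-Heisenberg algebra. Orr \cite[Theorem 5.1]{O} proved that the Heisenberg submodule generated by the Schubert classes is stable under the nil-DAHA, and that the action is given by the nonsymmetric $q$-Toda operators of Cherednik and Orr \cite{CO}.

\subsection*{Previous work}
Orr's proof is the only proof of the full theorem known to us. It combines four substantial results:
\begin{enumerate}
\item the existence of the $t\to0$ limit of the Cherednik operators \cite[\S\S4--5]{CO};
\item the construction of the nonsymmetric $q$-Whittaker function from Macdonald theory, together with its difference equations \cite{CO};
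\item the expansion of that function in characters of generalized global Weyl modules, due to Feigin, Makedonskyi and Orr \cite[Theorem B]{FMO};
\item the Pieri--Chevalley formula of \cite{KNS}.
\end{enumerate}
Later work applies the theorem to obtain explicit formulas: for minuscule weights in \cite{KNOS}, and for all weights outside type $E_8$ in \cite{LNOS}.

\subsection*{What is new}
We prove the full theorem, uniformly in types $ADE$, without any of (1)--(4). In particular (1) becomes a conclusion. From the geometry we use the Demazure recursion, the linear independence of Schubert classes, and the class of a Schubert divisor; see (F1)--(F3) below. Orr also uses the first two, and the third takes the place of (4). From DAHA theory we use only the polynomial representation and the duality map, both of which occur in the statement.

The idea is as follows. Multiplication by a character $e^\nu$ is given by a matrix of possibly infinite series. The Cherednik operator $Y^\nu$ is given by a matrix that may have a pole at $t=0$. Both matrices are triangular, with the same leading term. We consider the first degree in which they differ modulo positive powers of $t$. The Hecke relations reduce this discrepancy to one matrix entry. For a fundamental weight, the divisor identity confines the support of that entry to two tangent balls, hence to one point. At that point the coefficient is an explicit product, and there is no discrepancy.

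The matrix form of the Cherednik operators comes from \cite{CO,O}, and their factorization \eqref{eq:Y} is Cherednik's \cite{C}. Propagating an identity from one Schubert class by Demazure operators is a standard device, used in this setting in \cite{K2,NOS}.

\section{The statement}

\subsection{Notation}
Let $Q\subset P$ be the root and weight lattices, with the invariant form normalized by $|\alpha|^2=2$ for roots. The symbols $W$, $w_0$, $\rho$, $P_+$, $\alpha_i$, $\omega_i$ $(i\in I)$ have their usual meanings, and $\theta$ is the highest root. Put $P_\af=P\oplus\Z\delta$, $\alpha_0=\delta-\theta$ and $I_\af=I\sqcup\{0\}$. Translations in $W_\af=W\ltimes Q\subset W_\ext=W\ltimes P$ are written $y^\beta$, with
\[
y^\beta(\mu)=\mu-\ip{\beta}{\mu}\delta,\qquad s_{\alpha+k\delta}=s_\alpha y^{k\alpha}.
\]
Write $\alpha+k\delta\succ0$ if $\alpha>0$, and $\alpha+k\delta\prec0$ if $\alpha<0$. Let
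\[
\ell(vy^\beta)=\ell(v)+2\ip{\rho}{\beta}\qquad(v\in W,\ \beta\in Q)
\]
be the semi-infinite length, which extends the usual length on $W$. Call $i\in I_\af$ a \emph{descent} of $w\in W_\af$ if $w^{-1}\alpha_i\prec0$. We use two standard facts (see, e.g., \cite{INS}). First, $\ell(s_iw)=\ell(w)-1$ if $i$ is a descent of $w$, and $\ell(s_iw)=\ell(w)+1$ otherwise. Second, $\ell(s_\gamma)<2\ip{\rho}{\gamma}$ for every positive root $\gamma$.

\subsection{The algebraic side}
Let $\kk$ be the field generated over $\mathbb{Q}$ by $t^{1/2}$ and a suitable root of $q$. Let $\kk(P)$ be the field of rational functions in the $x^\mu$ $(\mu\in P)$, and put $x^\delta=q$. The polynomial representation realizes the DAHA inside $\kk(P)\rtimes W_\ext$, with
\[
X^\nu=x^\nu,\qquad T_i=ts_i+\frac{t-1}{1-x^{\alpha_i}}(1-s_i)\qquad(\nu\in P_\af,\ i\in I_\af).
\]
For $\lambda\in P_+$ and a reduced expression $y^\lambda=\pi s_{i_1}\cdots s_{i_l}$ in $W_\ext$, put $Y^\lambda=t^{-\ip{\rho}{\lambda}}\pi T_{i_1}\cdots T_{i_l}$. Together with $Y^\delta=q^{-1}$, this extends to a homomorphism $\nu\mapsto Y^\nu$ on $P_\af$. Put
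\[
T_i'=T_i\quad(i\in I),\qquad T_0'=x^{-\alpha_0}tT_0^{-1}=x^{-\alpha_0}(T_0-t+1).
\]
Let $\tH$ be the $\Z[t]$-algebra generated by the $T_i$ and $X^\nu$, and let $\tH'$ be the one generated by the $T_i'$ and $Y^\nu$. Cherednik's duality \cite{C,CO} gives an anti-isomorphism $\varphi:\tH\to\tH'$ with $T_i\mapsto T_i'$ and $X^\nu\mapsto Y^{-\nu}$. In particular,
\begin{equation}\label{eq:bern}
T_i'Y^\nu-Y^{s_i\nu}T_i'=(t-1)\frac{Y^\nu-Y^{s_i\nu}}{1-Y^{-\alpha_i}}\qquad(i\in I_\af,\ \nu\in P_\af).
\end{equation}
The nil-DAHAs are $\HH_0=\tH/t\tH$ and $\HH_0'=\tH'/t\tH'$, and $\varphi$ induces $\varphi_0:\HH_0\to\HH_0'$.

For $F\in\kk(P)\rtimes W_\ext$, define $F_{vw}\in\kk(P)\rtimes P$ by
\[
v^{-1}F=\sum_{w\in W}F_{vw}\,w^{-1}\qquad(v\in W).
\]
Let $\varkappa$ be the automorphism $x^\mu\mapsto t^{-\ip{\rho}{\mu}}x^\mu$, $y^\mu\mapsto t^{\ip{\rho}{\mu}}y^\mu$ of $\kk(P)\rtimes P$, and put
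\[
[F]=\bigl(\varkappa(F_{vw})\bigr)_{v,w\in W}.
\]
The map $F\mapsto[F]$ is a ring homomorphism; it is the map $\varkappa\circ\varrho'$ of \cite{O}. Finally, let $\heis'\subset\kk(P)\rtimes P$ be the subring with $\Z$-basis $q^kx^\beta y^\eta$ $(k\in\Z,\ \beta\in Q,\ \eta\in P)$.

\subsection{The geometric side}
Let $K=K^{\mathbf{I}\rtimes\mathbb{C}^\times}(\bQ^{\mathrm{rat}})$ be the equivariant $K$-group of \cite{KNS}. It contains the classes $[\cO_w(\lambda)]$ of the line bundles $\cO(\lambda)$ on the Schubert varieties $\bQ(w)$, for $w\in W_\af$ and $\lambda\in P$. We index these as in \cite{O}. The character of loop rotation is called $q$ there; we write $e^\delta$, to distinguish it from the DAHA parameter.

By construction, a class in $K$ is determined by a function $\psi$ of a sufficiently dominant weight $\mu$. For $[\cO_w(\lambda)]$ this function is $\operatorname{ch}H^0(\bQ(w),\cO(\lambda+\mu))\in\Z((e^{-\delta}))[P]$. The algebra $\HH_0$ acts on the values of such functions \cite[\S6]{KNS}, by
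\[
X^\nu\mapsto e^{-\nu},\qquad D_i:=1+T_i\mapsto(1-e^{\alpha_i})^{-1}(1-e^{\alpha_i}s_i).
\]
The Heisenberg algebra $\heis$ has $\Z[e^{\pm\delta}]$-basis $\sx^\lambda\sy^\beta$ $(\lambda\in P,\ \beta\in Q)$, with $\sx^\lambda\sy^\beta=e^{\ip{\lambda}{\beta}\delta}\sy^\beta\sx^\lambda$. It acts on the right by $(\psi\sx^\lambda)(\mu)=\psi(\mu+\lambda)$ and $(\psi\sy^\beta)(\mu)=e^{-\ip{\beta}{\mu}\delta}\psi(\mu)$. These operators visibly commute with $\HH_0$. They are the line bundle twists and the translations:
\[
[\cO_w]\,\sy^\beta\sx^\lambda=[\cO_{wy^\beta}(\lambda)].
\]
Let $\bK$ be the $\Z[e^{\pm\delta}]$-span of the classes $[\cO_w(\lambda)]$.

For $v\in W$ and $\beta\in Q$ put $m_{vy^\beta}=[\cO_{vy^{-w_0\beta}}]$; this is the indexing used in \cite{KNS,NOS,KNOS}. We use three facts. They hold in every type and do not depend on Orr's theorem.

\begin{itemize}
\item[(F1)] \emph{Demazure recursion.} For $i\in I_\af$ and $w\in W_\af$, we have $D_im_w=m_{s_iw}$ if $i$ is a descent of $w$, and $D_im_w=m_w$ otherwise. See \cite{K1} and \cite[\S6]{KNS}; it is recorded in this form in \cite[\S3.1.4]{KNOS}.
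\item[(F2)] \emph{Independence.} The classes $m_w$ $(w\in W_\af)$ are linearly independent over $\Z[P_\af]$ \cite[Proposition 5.8]{KNS}.
\item[(F3)] \emph{Divisor identity.} For $i\in I$, we have $[\cO_e]-[\cO_{s_i}]=e^{\omega_i}[\cO_e(w_0\omega_i)]$. As for $G/B$, this expresses that $\bQ(s_i)$ is cut out of $\bQ(e)$ by an extremal Pl\"ucker coordinate. See \cite[\S1]{K2}; with loop rotation included, it is the case $x=e$, $\lambda=-w_0\omega_i$ of \cite[Theorem 1]{NOS}.
\end{itemize}

\subsection{The theorem}
Orr compares the two sides by the anti-isomorphism $\tau:\heis'\to\heis$,
\[
q\mapsto e^\delta,\qquad x^\beta\mapsto e^{|\beta|^2\delta/2}\sx^{-w_0\beta}\sy^{w_0\beta},\qquad y^\mu\mapsto\sx^{w_0\mu},
\]
and by the automorphism $*$ of $\heis$ that inverts $e^\delta$ and $\sx^\lambda$ and fixes $\sy^\beta$.

\begin{thm}
Let $G$ be simply-laced.
\begin{enumerate}
\item[(a)] For every $H\in\tH'$, the limit $\varrho_0'(H)=\lim_{t\to0}[H]$ exists and lies in $\Mat_W(\heis')$. It defines a homomorphism $\varrho_0':\HH_0'\to\Mat_W(\heis')$.
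\item[(b)] $\bK$ is a free $\heis$-module with basis $[\cO_v]$ $(v\in W)$, and it is stable under $\HH_0$.
\item[(c)] For all $H\in\HH_0$ and $v\in W$,
\[
H\,[\cO_v]=\sum_{w\in W}[\cO_w]\;\tau\bigl(\varrho_0'(\varphi_0(H))_{vw}\bigr)^*.
\]
\end{enumerate}
\end{thm}

Part (a) is due to Cherednik and Orr. Parts (b) and (c) are Orr's theorem. Indeed, he defines $\varrho_0$ by $H[\cO_v]=\sum_w[\cO_w]\varrho_0(H)_{wv}$ and lets $\tau$ transpose matrices, so (c) is his identity $\varrho_0^*\circ\varphi_0^{-1}=\tau\circ\varrho_0'$.

To remove the twists, we let $h\in\heis'$ act on $K$ on the \emph{left} by $hm=m\,\tau(h)^*$. Put
\[
y^\delta=q^{-1},\qquad z^\beta=q^{-|\beta|^2/2}x^\beta y^\beta\quad(\beta\in Q).
\]
Then $y^\delta$ acts as $e^\delta$. Since $\tau(z^\beta)^*=\sy^{w_0\beta}$, we have $z^{-\beta}m_w=m_{wy^\beta}$. The identity (F3) becomes
\begin{equation}\label{eq:div}
y^{-\omega_i}m_e=e^{-\omega_i}(m_e-m_{s_i}),\qquad\text{equivalently}\qquad e^{\omega_i}m_e=y^{\omega_i}(m_e-m_{s_i}),
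\end{equation}
and (c) becomes
\begin{equation}\label{eq:goal}
Hm_v=\sum_{w\in W}\varrho_0'(\varphi_0(H))_{vw}\,m_w.
\end{equation}

We say that the monomial $q^kx^\beta y^\eta$ $(\eta\in P)$ has \emph{degree} $-2\ip{\rho}{\beta}$ and \emph{shift} $\eta$. We grade $\Mat_W(\heis')$ by giving a monomial $h$ in position $(v,w)$ the degree $\deg h+\ell(w)-\ell(v)$. The common leading term of the two sides will be
\[
N^\nu=\operatorname{diag}\bigl(y^{v^{-1}\nu}\bigr)_{v\in W}\qquad(\nu\in P_\af).
\]

\section{The geometric matrices}

\begin{lem}\label{lem:reach}
Every $w\in W_\af$ can be reached from a translation by steps $u\mapsto s_iu$ in which $i$ is a descent of $u$.
\end{lem}

\begin{proof}
Right multiplication by a translation does not change descents, so we may assume $w=vy^{-2\rho}$ with $v\in W$. If $\alpha>0$ and $k\ge0$, then $w(\alpha+k\delta)=v\alpha+(k+2\ip{\rho}{\alpha})\delta$ is a positive affine root. So every positive affine root that $w$ makes negative is $\prec0$. For a reduced word $w=s_{i_l}\cdots s_{i_1}$, these roots are the $(s_{i_{j-1}}\cdots s_{i_1})^{-1}\alpha_{i_j}$. Hence the word gives the required steps, starting at $e$.
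\end{proof}

Let $L^d$ be the $\Z[P_\af]$-span of the $m_w$ with $\ell(w)\ge d$, and let $M^d=\sum_{\lambda\in P}y^\lambda L^d$. Put $L=\bigcup_dL^d$ and $M=\bigcup_dM^d\supset\bK$. For $f\in\Z[P_\af]$, the operator $D_if-s_i(f)D_i$ is multiplication by an element of $\Z[P_\af]$. This Leibniz rule and (F1) give $D_iL^d\subset L^{d-1}$, and hence $D_iM^d\subset M^{d-1}$.

\begin{lem}\label{lem:geo}
We have $\bigcap_dM^d=0$. The graded $\heis'$-module $\operatorname{gr}M$ is free on the $m_v$ $(v\in W)$, where $m_v$ has degree $\ell(v)$. In $\operatorname{gr}M$ we have $y^\lambda m_w=e^{w\lambda}m_w$ for all $\lambda\in P_\af$ and $w\in W_\af$.
\end{lem}

\begin{proof}
We first show that, for every fundamental weight $\omega$,
\begin{equation}\label{eq:tri}
y^{-\omega}m_w\in e^{-w\omega}m_w+L^{\ell(w)+1}.
\end{equation}
For $w=e$ this follows from \eqref{eq:div}. It then follows for $w=y^\beta$, because $y^{-\omega}z^{-\beta}=q^{-\ip{\omega}{\beta}}z^{-\beta}y^{-\omega}$. If it holds for $w$ and $i$ is a descent of $w$, applying $D_i$ and the Leibniz rule gives it for $s_iw$. By Lemma~\ref{lem:reach} it holds for all $w$.

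By \eqref{eq:tri} and (F2), for $\lambda\in P_+$ the operator $y^{-\lambda}$ preserves each $L^d$ and induces the automorphism $m_w\mapsto e^{-w\lambda}m_w$ of $\operatorname{gr}L$. So $M^d$ is the directed union of the $y^\lambda L^d$ with $\lambda\in P_+$. Injectivity of these automorphisms gives $M^d\cap L=L^d$, and surjectivity gives $M^d=L^d+M^{d+1}$. Thus $\operatorname{gr}M=\operatorname{gr}L$, and the formula for $y^\lambda m_w$ follows. Any element of $\bigcap_dM^d$ is carried by some $y^{-\lambda}$ into $L\cap\bigcap_dM^d=\bigcap_dL^d=0$, so it is zero.

Finally, the $y^\lambda z^{-\beta}$ $(\lambda\in P_\af,\ \beta\in Q)$ form a $\Z$-basis of $\heis'$. In $\operatorname{gr}M$ we have $y^\lambda z^{-\beta}m_v=e^{w\lambda}m_w$ with $w=vy^\beta$, and these elements form a $\Z$-basis by (F2).
\end{proof}

Let $\widehat{\heis}'$ be the ring of series $\sum_{d\ge d_0}h_d$ with $h_d\in\heis'$ of degree $d$. By Lemma~\ref{lem:geo}, $M$ embeds in its completion, and the completion is a free $\widehat{\heis}'$-module on the $m_v$ $(v\in W)$. This already proves the freeness in (b). We regard elements of the completion as row vectors. Each $H\in\HH_0$ acts continuously and commutes with $\heis'$, so
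\[
Hm=m\,B(H)
\]
for an anti-homomorphism $B:\HH_0\to\Mat_W(\widehat{\heis}')$. Put $B^\nu=B(X^{-\nu})$, the matrix of multiplication by $e^\nu$, and put $B_i=B(T_i)$. These matrices satisfy \eqref{eq:bern} with $t=0$. By Lemma~\ref{lem:geo},
\begin{equation}\label{eq:B}
B^\nu=N^\nu+(\text{terms of positive degree}).
\end{equation}
Let $\partial_i$ be the component of $B_i$ of degree $-1$. By (F1), for $w\in W_\af$,
\begin{equation}\label{eq:Bi}
m_wB_i=m_{s_iw}-m_w,\qquad m_w\partial_i=m_{s_iw}\qquad\text{if $i$ is a descent of $w$},
\end{equation}
and $m_wB_i=m_w\partial_i=0$ otherwise.

\section{The algebraic matrices}

Put $A_i=[T_i']$ and $A^\nu=[Y^\nu]$, expanded as Laurent series in $t^{1/2}$. We give $t$ degree $0$. We write $R\equiv R'$ if only positive powers of $t^{1/2}$ occur in $R-R'$.

\begin{lem}\label{lem:alg}
The matrices $A_i$ and $A^\nu$ lie in $\Mat_W(\heis')((t^{1/2}))$, and the following hold.
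\begin{enumerate}
\item[(i)] $A_i=\partial_i+(\text{terms of degree}\ge0)$, and $A_i\equiv B_i$.
\item[(ii)] $A^\nu=N^\nu+(\text{terms of positive degree})$.
\item[(iii)] For $\lambda\in P_+$, every shift $\eta$ occurring in $A^{\lambda}$ or $A^{-\lambda}$ satisfies $|\eta|\le|\lambda|$.
\item[(iv)] For $\lambda\in P_+$, the part of the entry $A^\lambda_{ee}$ with shift $\lambda$ is $\equiv y^\lambda$.
\end{enumerate}
\end{lem}

\begin{proof}
For an affine root $b=\gamma+k\delta$, put $\xi=\varkappa(x^{-b})=q^{-k}t^{\ip{\rho}{\gamma}}x^{-\gamma}$ and
\[
f_b=\frac1{1-\xi}=
\begin{cases}
1+\xi+\xi^2+\cdots&\text{if }b\succ0,\\
-\xi^{-1}-\xi^{-2}-\cdots&\text{if }b\prec0.
\end{cases}
\]
This series lies in $\heis'[[t]]$. Apart from the term $1$, each of its terms is divisible by $t$ and has degree at least $2|\ip{\rho}{\gamma}|>\ell(s_\gamma)$. The formulas below involve no other infinite series, which proves the first assertion.

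(i) Put $s_i'=s_i$ for $i\in I$, and $s_0'=x^{-\alpha_0}s_0=z^\theta s_\theta$. The definitions can be rewritten as
\[
T_i'=t+\Bigl(t+\frac{1-t}{1-x^{\alpha_i}}\Bigr)(s_i'-1)\qquad(i\in I_\af).
\]
For $v\in W$ we have $v^{-1}s_0'=z^{v^{-1}\theta}(s_\theta v)^{-1}$ and $z^{v^{-1}\theta}m_{s_\theta v}=m_{s_0v}$. Also, $\varkappa$ fixes every $z^\beta$. Hence, for all $i\in I_\af$,
\[
m_vA_i=t\,m_v+\bigl(t+(1-t)f_{-v^{-1}\alpha_i}\bigr)(m_{s_iv}-m_v).
\]
The series $f_{-v^{-1}\alpha_i}$ contains the term $1$ exactly when $i$ is a descent of $v$. Comparison with \eqref{eq:Bi} gives (i).

(ii) For an affine root $a$, the operator $\Delta_a=(1-x^{-a})^{-1}(1-s_a)$ is idempotent. So the operators
\[
\sG_a^{\pm1}=t^{\pm1}+(1-t^{\pm1})\Delta_a
\]
are mutually inverse. We have $T_i=s_i\sG_{\alpha_i}$ and $w\sG_aw^{-1}=\sG_{wa}$. Thus, for $\lambda\in P_+$,
\begin{equation}\label{eq:Y}
Y^\lambda=t^{-\ip{\rho}{\lambda}}\,y^\lambda\,\sG_{a_1}\cdots\sG_{a_l},
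\end{equation}
where $a_1,\dots,a_l$ are the inversions of $y^\lambda$, namely the roots $\alpha+k\delta$ with $\alpha>0$ and $0\le k<\ip{\alpha}{\lambda}$.

Let $a\succ0$ and $v\in W$, and write $b=v^{-1}a=\gamma+k\delta$. Then
\[
m_v[\Delta_a]=f_b\,m_v-f_b\,\varkappa(y^{-k\gamma})\,m_{vs_\gamma}.
\]
The second summand contributes only matrix terms of positive degree. For $\gamma>0$ this is because $v\gamma>0$, so that $\ell(vs_\gamma)>\ell(v)$. For $\gamma<0$ it is because every term of $f_b$ has degree greater than $\ell(s_\gamma)$. Hence $[\sG_a^{\pm1}]$ has no terms of negative degree. Its part of degree zero is diagonal, with entry $1$ at $v$ if $v^{-1}a\succ0$, and $t^{\pm1}$ otherwise.

By \eqref{eq:Y}, $A^{\pm\lambda}$ has no terms of negative degree, and the part of $A^\lambda$ of degree zero is diagonal. Its entry at $v$ is $t^ny^{v^{-1}\lambda}$, where
\[
n=\ip{v\rho-\rho}{\lambda}+\sum_{\alpha>0,\ v^{-1}\alpha<0}\ip{\alpha}{\lambda}=0.
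\]
Since also $A^\delta=N^\delta$, multiplicativity gives (ii) for all $\nu$.

(iii) Expanding along a reduced word writes $Y^{\pm\lambda}$ as a $\kk(P)$-combination of elements $u\le y^{\pm\lambda}$ in the ordinary Bruhat order of $W_\ext$. An element $u\in y^\eta W$ contributes only shifts in $W\eta$. Here $\eta=u(0)$ for the usual affine action on $P\otimes\mathbb{R}$. If $s_au<u$, the hyperplane of $s_a$ weakly separates $u(0)$ from $0$, so $|s_au(0)|\le|u(0)|$. Therefore $|\eta|\le|\lambda|$.

(iv) Only the full subword of a reduced word for $y^\lambda$ has product $y^\lambda$. So the term of $Y^\lambda$ at the group element $y^\lambda$ is obtained by dropping the reflection term from each factor in \eqref{eq:Y}. Its image under $\varkappa$ is $y^\lambda\prod_j\bigl(t+(1-t)f_{a_j}\bigr)$. This is $\equiv y^\lambda$, because every $a_j\succ0$.
\end{proof}

\section{The comparison}

All our matrices lie in the ring of formal sums $R=\sum_{d\ge d_0}R[d]$, where $R[d]$ is a Laurent series in $t^{1/2}$ whose coefficients are matrices of degree $d$ over $\heis'$. Call $R$ \emph{regular} if it contains no negative power of $t^{1/2}$. A congruence may be multiplied by a regular element. The $B(H)$ and the $A_i$ are regular; the $A^\nu$ are not yet known to be.

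\begin{prop}\label{prop:main}
$A^\nu\equiv B^\nu$ for all $\nu\in P_\af$.
\end{prop}

\begin{proof}
Put $C^\nu=A^\nu-B^\nu$. By \eqref{eq:B} and Lemma~\ref{lem:alg}(ii), $C^\nu[j]=0$ for $j\le0$. Fix $d\ge1$, and assume by induction that $C^\nu[j]\equiv0$ for all $\nu$ and all $j<d$. In particular $A^\nu[j]$ is regular for $j<d$. Let $c^\nu$ be $C^\nu[d]$ with the positive powers of $t^{1/2}$ deleted. We must show that $c^\nu=0$.

\smallskip
\emph{Step 1: two linear relations.}
Taking degree $d$ in $C^{\mu+\nu}=C^\mu A^\nu+B^\mu C^\nu$ gives
\begin{equation}\label{eq:coc}
c^{\mu+\nu}=c^\mu N^\nu+N^\mu c^\nu.
\end{equation}
Write the fraction in \eqref{eq:bern} as a finite sum $\sum_\mu n_\mu Y^\mu$ with $n_\mu\in\Z$. Subtract the relation for $B$ from the relation for $A$. Since $A_i\equiv B_i$, we obtain
\[
A_iC^\nu-C^{s_i\nu}A_i\equiv(t-1)\sum_\mu n_\mu C^\mu.
\]
In degree $d-1$ the right side is $\equiv0$, and on the left only the component $\partial_i$ of $A_i$ can contribute. Thus
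\begin{equation}\label{eq:int}
\partial_i\,c^\nu=c^{s_i\nu}\,\partial_i\qquad(i\in I_\af).
\end{equation}

\smallskip
\emph{Step 2: the entry $h(\nu)=c^\nu_{ee}$ vanishes.}
By \eqref{eq:coc}, $h(\mu+\nu)=h(\mu)y^\nu+y^\mu h(\nu)$. So the zeros of $h$ form a subgroup of $P_\af$. This subgroup contains $\delta$, since $C^\delta=0$. It remains to treat $\omega=\omega_i$ for $i\in I$.

The two forms of the divisor identity \eqref{eq:div} give $B^\omega_{ee}=y^\omega$ and $B^{-\omega}_{ee}-B^{-\omega}_{s_i,e}=y^{-\omega}$. Hence
\begin{equation}\label{eq:two}
C^\omega_{ee}=A^\omega_{ee}-y^\omega,\qquad
C^{-\omega}_{ee}-C^{-\omega}_{s_i,e}=A^{-\omega}_{ee}-A^{-\omega}_{s_i,e}-y^{-\omega}.
\end{equation}
In these identities keep the monomials of degree $d$ in $\heis'$, and delete the positive powers of $t^{1/2}$. A monomial of degree $d$ in position $(s_i,e)$ has matrix degree $d-1$, so $C^{-\omega}_{s_i,e}$ contributes nothing, by induction. The left sides therefore become $h(\omega)$ and $h(-\omega)$. By Lemma~\ref{lem:alg}(iii), all shifts in $h(\omega)$ and in $h(-\omega)$ have norm at most $|\omega|$.

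On the other hand, $h(0)=0$ gives $h(-\omega)=-y^{-\omega}h(\omega)y^{-\omega}$. So every shift $\eta$ occurring in $h(\omega)$ satisfies both
\[
|\eta|\le|\omega|\qquad\text{and}\qquad|\eta-2\omega|\le|\omega|.
\]
These two balls meet only at $\eta=\omega$. By Lemma~\ref{lem:alg}(iv) and the first identity in \eqref{eq:two}, the shift $\omega$ does not occur in $h(\omega)$. Hence $h(\omega)=0$.

\smallskip
\emph{Step 3: the row $m_ec^\nu$ vanishes.}
Let $v\in W$, $v\ne e$, and choose $i\in I$ with $\ell(s_iv)<\ell(v)$. Since $m_e\partial_i=0$, relation \eqref{eq:int} gives $m_ec^\nu\partial_i=0$. By \eqref{eq:Bi}, the coefficient of $m_{s_iv}$ in this vector is $c^\nu_{ev}$. So $c^\nu_{ev}=0$, and with Step 2 we get $m_ec^\nu=0$.

\smallskip
\emph{Step 4: all rows vanish.}
Let $S$ be the set of $w\in W_\af$ such that $m_wc^\nu=0$ for all $\nu$. It contains every translation, because $m_{y^\beta}=z^{-\beta}m_e$. If $w\in S$ and $i$ is a descent of $w$, then
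\[
m_{s_iw}c^\nu=m_w\partial_ic^\nu=m_wc^{s_i\nu}\partial_i=0,
\]
so $s_iw\in S$. By Lemma~\ref{lem:reach}, $S=W_\af$. Hence $c^\nu=0$, which completes the induction.
\end{proof}

\begin{proof}[Proof of the Theorem]
Let $H\in\tH$, with image $\bar H\in\HH_0$. We claim that
\[
[\varphi(H)]\equiv B(\bar H).
\]
For the generators $T_i$ and $X^{-\nu}$ this is Lemma~\ref{lem:alg}(i) and Proposition~\ref{prop:main}. In particular their matrices are regular. Both sides are anti-homomorphisms in $H$, so the claim holds for all $H$.

By Lemma~\ref{lem:alg}, the left side lies in $\Mat_W(\heis')((t^{1/2}))$. The right side does not involve $t$. Therefore $[\varphi(H)]$ has no pole at $t=0$, its constant term is $B(\bar H)$, and $B(\bar H)$ has entries in $\heis'$ itself. This proves (a), together with the equality $\varrho_0'\circ\varphi_0=B$.

Consequently \eqref{eq:goal} holds in the completion of $M$. Both of its sides lie in $M$, which embeds in the completion, so it holds in $K$. This is (c). It also shows that $\bK=\bigoplus_{v\in W}\heis'm_v$ is stable under $\HH_0$, which completes (b).
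\end{proof}

\begin{thebibliography}{KNOS}

\bibitem[C]{C} I.~Cherednik, \emph{Double Affine Hecke Algebras}, London Math. Soc. Lecture Note Ser. 319, Cambridge Univ. Press, 2005.

\bibitem[CO]{CO} I.~Cherednik and D.~Orr, \emph{Nonsymmetric difference Whittaker functions}, Math. Z. 279 (2015); arXiv:1302.4094.

\bibitem[FMO]{FMO} E.~Feigin, I.~Makedonskyi and D.~Orr, \emph{Generalized Weyl modules and nonsymmetric $q$-Whittaker functions}, Adv. Math. 330 (2018); arXiv:1605.01560.

\bibitem[INS]{INS} M.~Ishii, S.~Naito and D.~Sagaki, \emph{Semi-infinite Lakshmibai--Seshadri path model for level-zero extremal weight modules over quantum affine algebras}, Adv. Math. 290 (2016).

\bibitem[K1]{K1} S.~Kato, \emph{Demazure character formula for semi-infinite flag varieties}, Math. Ann. 371 (2018); arXiv:1605.04953.

\bibitem[K2]{K2} S.~Kato, \emph{Loop structure on equivariant $K$-theory of semi-infinite flag manifolds}, arXiv:1805.01718.

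\bibitem[KNS]{KNS} S.~Kato, S.~Naito and D.~Sagaki, \emph{Equivariant $K$-theory of semi-infinite flag manifolds and the Pieri--Chevalley formula}, Duke Math. J. 169 (2020); arXiv:1702.02408. (Statement numbers as cited in \cite{O,KNOS}.)

\bibitem[KNOS]{KNOS} T.~Kouno, S.~Naito, D.~Orr and D.~Sagaki, \emph{Inverse $K$-Chevalley formulas for semi-infinite flag manifolds, I: minuscule weights in ADE type}, arXiv:2008.10483.

\bibitem[LNOS]{LNOS} C.~Lenart, S.~Naito, D.~Orr and D.~Sagaki, \emph{Inverse $K$-Chevalley formulas for semi-infinite flag manifolds, II: arbitrary weights in ADE type}, arXiv:2111.00628.

\bibitem[NOS]{NOS} S.~Naito, D.~Orr and D.~Sagaki, \emph{Chevalley formula for anti-dominant weights in the equivariant $K$-theory of semi-infinite flag manifolds}, Adv. Math. 387 (2021); arXiv:1808.01468.

\bibitem[O]{O} D.~Orr, \emph{Equivariant $K$-theory of the semi-infinite flag manifold as a nil-DAHA module}, arXiv:2001.03490.

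\end{thebibliography}

\end{document}
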